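\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\brho}{\overline{\rho}}

\begin{document}

\title[An elementary proof of cotype preservation.]{An elementary proof of cotype preservation under weak nonlinear embeddings.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Braga's theorem that coarse solvent maps, and uniformly continuous almost uncollapsed maps, into Banach spaces of nontrivial type preserve cotype. The argument works with finite averages, and it needs neither metric cotype nor the Maurey--Pisier theorem. Pisier's $K$-convexity theorem is proved along the way, by means of a doubling inequality. The only result we quote is Kahane's inequality.
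\end{abstract}

\maketitle

\section{Introduction.}

A basic theme in the nonlinear geometry of Banach spaces is that rather crude maps can carry linear information from their target back to their domain. Cotype is a prominent example, and these notes show that its preservation can be established with very few tools.

Let $\varphi:X\to Y$ be any map between Banach spaces. Its \emph{expansion modulus} and its \emph{exact compression modulus} are given by
\begin{align*}
\omega_\varphi(t)&=\sup\{\|\varphi(x)-\varphi(y)\|\mid \|x-y\|\leq t\},\\
\brho_\varphi(t)&=\inf\{\|\varphi(x)-\varphi(y)\|\mid \|x-y\|= t\}.
\end{align*}
Uniform continuity of $\varphi$ means that $\omega_\varphi(t)\to0$ as $t\to0$, and $\varphi$ is \emph{coarse} when $\omega_\varphi$ takes only finite values. One calls $\varphi$ \emph{almost uncollapsed} when $\brho_\varphi$ is positive at some $t>0$, and \emph{solvent} when every $n\in\N$ admits an $R>0$ such that $\|\varphi(x)-\varphi(y)\|>n$ whenever $R\leq\|x-y\|\leq R+n$ (see \cite{Ro1} and \cite{Br}). We write $q_X$ for the infimum of those $q\in[2,\infty)$ for which $X$ has cotype $q$, with $\inf\emptyset=\infty$.

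M. Mendel and A. Naor showed that $q_X\leq q_Y$ whenever $Y$ has nontrivial type and $X$ embeds into $Y$ uniformly or coarsely (see \cite{MN}, Theorem 1.9 and Theorem 1.11). Our subject is the following extension, due to B. M. Braga (see \cite{Br}, Theorem 1.3).

\begin{thm}\label{main}
Let $\varphi:X\to Y$ be a map between Banach spaces, where $Y$ has nontrivial type. Suppose that $\varphi$ is either
\begin{enumerate}[(i)]
\item coarse and solvent, or
\item uniformly continuous and almost uncollapsed.
\end{enumerate}
Then $q_X\leq q_Y$.
\end{thm}

According to a recent preprint of L. Cheng and C. Liu, the assumption on the type of $Y$ cannot be dropped (see \cite{CL}, Theorem 1.3).

The proof in \cite{Br} reduces (ii) to (i) by passing to $\ell_2(Y)$. It then finds almost isometric copies of $\ell_{q_X}^n$ in $X$ by the Maurey--Pisier theorem \cite{MP}, places discrete tori in these copies, and applies the sharp metric cotype inequality (see \cite{MN}, Theorem 4.1). That inequality is available because of G. Pisier's theorem that nontrivial type implies $K$-convexity, proved in \cite{P} with holomorphic semigroups. Later work keeps these ingredients. C. Rosendal obtains $q_X\leq q_Y$ assuming only that the ratios $\brho_\varphi(t)/\omega_\varphi(s)$ are unbounded as $\varphi$, $s$ and $t$ vary, and he does so by reduction to Theorem \ref{main} (see \cite{Ro2}, Theorem 4). The related results in \cite{BrL} and \cite{D} also go through metric cotype.

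We use none of these theorems. Both cases of Theorem \ref{main}, as well as Rosendal's extension, follow at once from the next statement, which also retains the exponent $q$ itself.

\begin{thm}\label{twoscales}
Let $X$ and $Y$ be Banach spaces, where $Y$ has nontrivial type and cotype $q\in[2,\infty)$. If there are a map $\varphi:X\to Y$ and numbers $s,t>0$ with
$$\brho_\varphi(t)>8\,\omega_\varphi(s),$$
then $X$ has cotype $q$.
\end{thm}

After fixing notation in Section \ref{SecPrelim}, we prove Pisier's theorem in Section \ref{SecRad}. We work with the first Hoeffding projection \cite{H} on arbitrary products of $n$ finite probability spaces. Grouping the factors in pairs shows that its largest possible norm $K_n$ satisfies $K_{2n}\leq K_n+K_n^2/n$, and this turns the easy estimate $K_n=O(n^{1/p})$ into a uniform bound. Conditional expectations with respect to blocks of coordinates are already central in \cite{P}. We have not seen the doubling inequality elsewhere, although a proof of Pisier's theorem with lighter analytic tools is known (see \cite{F}, whose details we have not compared with ours).

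Section \ref{SecCotype} contains the nonlinear argument. We smooth $\varphi$, recognize the increments of the smoothed maps as Rademacher coefficients, and telescope. This idea is due to Mendel and Naor (see the proof of Theorem 4.1 of \cite{MN}, and also \cite{NS}, Theorem 5.2). The simplification is to carry it out in $X$ itself, along arbitrary vectors $x_1,\ldots,x_n$, and to average over a box in which the number of steps along $x_j$ is inversely proportional to $\|x_j\|$. The outcome is directly the cotype inequality for those vectors.

\section{Preliminaries.}\label{SecPrelim}

Banach spaces are real. All probability spaces below are finite, so no question of measurability arises. If $f$ is a random vector, we put $\|f\|_2=(\E\|f\|^2)^{1/2}$, and $L_2(\Omega;Y)$ is the space of maps $\Omega\to Y$ with this norm. By Jensen's inequality, conditional expectations are contractions on $L_2(\Omega;Y)$. The letters $\eps_1,\eps_2,\ldots$ stand for independent uniform signs.

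\subsection{Type and cotype.}
Let $1<p\leq 2\leq q<\infty$. A Banach space $Y$ has \emph{type $p$ with constant $T$}, respectively \emph{cotype $q$ with constant $C$}, if all finite sequences $y_1,\ldots,y_n$ in $Y$ satisfy
$$\Big\|\sum_{j=1}^n\eps_jy_j\Big\|_2\leq T\Big(\sum_{j=1}^n\|y_j\|^p\Big)^{1/p},\quad\text{respectively}\quad \Big(\sum_{j=1}^n\|y_j\|^q\Big)^{1/q}\leq C\Big\|\sum_{j=1}^n\eps_jy_j\Big\|_2.$$
\emph{Nontrivial type} means type $p$ for some $p\in(1,2]$. In \cite{Br} these notions are defined with $p$-th and $q$-th moments. The definitions agree by Kahane's inequality: for each $r\in[1,\infty)$, the quantities $(\E\|\sum_j\eps_jy_j\|^r)^{1/r}$ and $\|\sum_j\eps_jy_j\|_2$ are equivalent, with constants depending only on $r$ (see \cite{LT}, Theorem 1.e.13).

\subsection{The Hoeffding projection.}
Let $\Omega=\Omega_1\times\cdots\times\Omega_n$ be a product of finite probability spaces. On $L_2(\Omega;Y)$, let $P$ be the expectation, and let $P_j$ be the conditional expectation given the $j$-th coordinate. So, $P_j$ averages out all coordinates except the $j$-th. Set
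$$H=\sum_{j=1}^n(P_j-P).$$
We define $K_n=K_n(Y)$ as the supremum of the operator norms $\|H\|$ over \emph{all} such products with $n$ factors. Clearly $K_n\leq 2n$, and adding a one-point factor shows that $K_n\leq K_{n+1}$.

If $\Omega=\{-1,1\}^n$, then $(P_j-P)f=\eps_j\E(\eps_jf)$. In this case $H$ is the Rademacher projection
\begin{equation}\label{Rad}
Hf=\sum_{j=1}^n\eps_j\,\E(\eps_jf).
\end{equation}

\section{The Rademacher projection.}\label{SecRad}

The reason for allowing arbitrary factors in the definition of $K_n$ is that two factors can then be merged into one.

\begin{lemma}\label{doubling}
For every Banach space $Y$ and every $n\in\N$, we have
$$K_{2n}\leq K_n+\frac{K_n^2}{n}.$$
\end{lemma}

\begin{proof}
Write a product with $2n$ factors as $\Omega\times\Omega'$, where $\Omega=\prod_{i=1}^n\Omega_i$ and $\Omega'=\prod_{j=1}^n\Omega'_j$. Let the operators $P,P_i$ of $\Omega$ act on $L_2(\Omega\times\Omega';Y)$ in the first variable, the second one being held fixed. Likewise, let the operators $P',P_j'$ of $\Omega'$ act in the second variable. By Fubini's theorem, both
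$$A=\sum_{i=1}^n(P_i-P)\quad\text{and}\quad A'=\sum_{j=1}^n(P'_j-P')$$
have norm at most $K_n$. On $\Omega\times\Omega'$, the expectation is $PP'$, and the conditional expectations given a single coordinate are $P_iP'$ and $PP'_j$. Hence, the Hoeffding projection for the $2n$ factors is $H=AP'+PA'$.

For each $k\in\{1,\ldots,n\}$, we may also regard $\Omega\times\Omega'$ as the product of the $n$ spaces $\Omega_i\times\Omega'_{i+k}$, with indices taken modulo $n$. The corresponding Hoeffding projection is
$$H_k=\sum_{i=1}^n(P_iP'_{i+k}-PP'),$$
so $\|H_k\|\leq K_n$. Every pair $(i,j)$ has the form $(i,i+k)$ for exactly one $k$. Therefore,
$$\frac1n\sum_{k=1}^nH_k=\frac1n(A+nP)(A'+nP')-nPP'=H+\frac1nAA'.$$
It follows that $\|H\|\leq K_n+K_n^2/n$.
\end{proof}

\begin{thm}[Pisier]\label{Pisier}
If $Y$ has nontrivial type, then $K=\sup_nK_n$ is finite.
\end{thm}

\begin{proof}
Say $Y$ has type $p\in(1,2]$ with constant $T$. Let $\Omega$ be a product with $n$ factors, let $f\in L_2(\Omega;Y)$, and let $\xi,\xi'$ be independent random points of $\Omega$. The random vectors $d_j=P_jf(\xi)-P_jf(\xi')$ are independent and symmetric, and $\|d_j\|_2\leq2\|f\|_2$. Moreover, $Hf(\xi)$ is the conditional expectation of $\sum_jd_j$ given $\xi$. Taking signs independent of $(\xi,\xi')$, and using type and then H\"older's inequality, we get
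$$\|Hf\|_2^2\leq\E\Big\|\sum_{j=1}^nd_j\Big\|^2=\E\Big\|\sum_{j=1}^n\eps_jd_j\Big\|^2\leq T^2n^{2/p-1}\sum_{j=1}^n\|d_j\|_2^2\leq4T^2n^{2/p}\|f\|_2^2.$$
So $K_n\leq2Tn^{1/p}$, and Lemma \ref{doubling} gives $K_{2n}\leq K_n(1+2Tn^{-(1-1/p)})$. As $(K_n)_n$ is nondecreasing and $p>1$, we conclude that
\[\sup_nK_n\leq K_1\prod_{m=0}^\infty\big(1+2T\,2^{-m(1-1/p)}\big)<\infty.\qedhere\]
\end{proof}

\begin{cor}\label{coefficients}
If $Y$ has nontrivial type, and cotype $q$ with constant $C$, then every $f:\{-1,1\}^n\to Y$ satisfies
$$\Big(\sum_{j=1}^n\|\E(\eps_jf)\|^q\Big)^{1/q}\leq CK\|f\|_2.$$
\end{cor}

\begin{proof}
By \eqref{Rad} and cotype, the left-hand side is at most $C\|Hf\|_2\leq CK\|f\|_2$.
\end{proof}

\section{Preservation of cotype.}\label{SecCotype}

\begin{proof}[Proof of Theorem \ref{twoscales}]
Let $C$ and $K$ be as in Corollary \ref{coefficients}. We may suppose that $X\neq\{0\}$, so that $\lambda=\brho_\varphi(t)/8$ is positive and finite. After replacing $\varphi$ by $x\mapsto\varphi(sx)/\lambda$, and $t$ by $t/s$, we have $\omega_\varphi(1)\leq1$ and $\brho_\varphi(t)=8$. Cutting the segment $[x,y]$ into $\lceil\|x-y\|\rceil$ equal pieces shows that
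\begin{equation}\label{large}
\|\varphi(x)-\varphi(y)\|\leq1+\|x-y\|,\quad\text{for all }x,y\in X.
\end{equation}
In particular, $t\geq7$.

Fix nonzero vectors $x_1,\ldots,x_n\in X$ such that $S=\sum_j\eps_jx_j$ satisfies $\|S\|_2=1$. By homogeneity, it suffices to prove that
\begin{equation}\label{goal}
\sum_{j=1}^n\|x_j\|^q\leq(2CKt)^q.
\end{equation}
Put $S_j=S-\eps_jx_j$. Both $\eps_jx_j$ and $S_j$ are conditional expectations of $S$, so $\|x_j\|\leq1$ and $\|S_j\|_2\leq1$. For $x\in X$, define
$$F_j(x)=\E\,\varphi(x+S_j)\quad\text{and}\quad D_j(x)=F_j(x+x_j)-F_j(x-x_j).$$
We bound the increments $D_j$ from above at each point, and from below on average.

\medskip
\textbf{Claim 1:} For all $x\in X$, we have $\sum_{j=1}^n\|D_j(x)\|^q\leq(4CK)^q$.
\medskip

Consider $f=\varphi(x+S)-\varphi(x)$ as a function of the signs. By \eqref{large}, $\|f\|_2\leq2$. Conditioning on $\eps_j$ gives $D_j(x)=2\,\E(\eps_jf)$, so the claim follows from Corollary \ref{coefficients}.

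\medskip
Now set $m_j=\lfloor t/(2\|x_j\|)\rfloor$, and note that $m_j\geq1$.

\medskip
\textbf{Claim 2:} For all $w\in X$ and all $j$, we have $\sum_{k=1}^{m_j}\|D_j(w+(2k-1)x_j)\|\geq1$.
\medskip

The vector $tx_j/\|x_j\|$ has norm exactly $t$, and its distance to $2m_jx_j$ is at most $2\|x_j\|\leq2$. So, $\brho_\varphi(t)=8$ and \eqref{large} give
$$\|\varphi(w+2m_jx_j)-\varphi(w)\|\geq8-3=5.$$
Also by \eqref{large}, $\|F_j(x)-\varphi(x)\|\leq1+\E\|S_j\|\leq2$ for all $x\in X$. Hence, by telescoping,
$$\Big\|\sum_{k=1}^{m_j}D_j\big(w+(2k-1)x_j\big)\Big\|=\|F_j(w+2m_jx_j)-F_j(w)\|\geq5-4=1,$$
and the claim follows from the triangle inequality.

\medskip
To finish, choose $k_1,\ldots,k_n$ independently, with $k_i$ uniform in $\{1,\ldots,m_i\}$, and let $Z=\sum_{i=1}^n(2k_i-1)x_i$. Conditioning on $(k_i)_{i\neq j}$ and applying Claim 2 with $w=\sum_{i\neq j}(2k_i-1)x_i$, we obtain
$$\E\|D_j(Z)\|\geq\frac1{m_j}\geq\frac{2\|x_j\|}{t}.$$
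By Jensen's inequality and Claim 1,
$$\Big(\frac2t\Big)^q\sum_{j=1}^n\|x_j\|^q\leq\E\sum_{j=1}^n\|D_j(Z)\|^q\leq(4CK)^q.$$
This is \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In case (i), let $s=1$ and pick an integer $n>8\omega_\varphi(1)$. Solvency provides $t>0$ with $\brho_\varphi(t)\geq n$. In case (ii), pick $t>0$ with $\brho_\varphi(t)>0$, and then use uniform continuity to pick $s>0$ with $8\omega_\varphi(s)<\brho_\varphi(t)$. In both cases, Theorem \ref{twoscales} shows that $X$ has every cotype $q\in[2,\infty)$ that $Y$ has. Hence, $q_X\leq q_Y$.
\end{proof}

\section{A question.}

The constant $8$ was chosen for convenience, but it cannot be replaced by a number smaller than $1$. Indeed, following \cite{Ro2}, Example 10, partition $c_0$ into countably many sets of diameter at most $1$, and send these sets to distinct vectors of the unit basis of $\ell_2$. The resulting map satisfies $\brho_\varphi(2)=\sqrt2\geq\omega_\varphi(1)$, although $c_0$ has no finite cotype. We do not know the answer to the following.

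\begin{problem}
What is the smallest constant that can replace $8$ in Theorem \ref{twoscales}?
\end{problem}

\end{document}
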